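# A short proof of the Queffélec–Bartlett theorem on the spectrum of $\mathbb Z^d$ substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Queffélec and Bartlett described the maximal spectral type of an aperiodic constant-length substitution by finitely many measures that are ergodic under multiplication by $q$. These measures come from the extreme points of an explicit convex set of matrices. We give a short, elementary proof of this theorem in Bartlett's generality: any dimension, any height, and no primitivity assumption. The bicorrelation matrix and its diagonalization are replaced by one averaging identity for scalar spectral measures.

## 1. The theorem

**Substitutions.** Fix a finite alphabet $\mathcal A$ and integers $q_1,\dots,q_d\ge2$. Put $q=(q_1,\dots,q_d)$ and $Q=q_1\cdots q_d$. Products and powers of integer vectors are taken coordinatewise. Let $D_n=\mathbb Z^d\cap\prod_i[0,q_i^n)$, so that $|D_n|=Q^n$.

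A *$q$-substitution* $S$ is given by maps $R_j:\mathcal A\to\mathcal A$ for $j\in D_1$. The substitution and the shift act on $\mathcal A^{\mathbb Z^d}$ by
$$(Sx)_{qk+j}=R_j(x_k),\qquad (T^kx)_i=x_{i+k}.$$
It follows that
$$S^nT^k=T^{q^nk}S^n,\qquad (S^nx)_{q^nk+j}=R^{(n)}_j(x_k)\quad(j\in D_n),\tag{1}$$
where $R_j^{(n)}$ is a composition of $n$ of the maps $R_i$. The subshift $X$ consists of the configurations all of whose finite patterns occur in some block $S^n(\alpha)$. The substitution is *aperiodic* if $T^kx\ne x$ for all $x\in X$ and $k\neq0$. It is *primitive* if, for some $n$, every block $S^n(\alpha)$ contains every letter.

We import one classical fact about substitutions, which is needed already to state the theorem.

> **Fact** (Michel [11] for $d=1$; see [9, 10] for general $d$). The subshift of a primitive $q$-substitution is minimal and uniquely ergodic, and every letter has positive frequency.

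Call a nonempty set of letters *closed* if every $R_j$ maps it into itself. The minimal closed sets $\mathcal A_1,\dots,\mathcal A_r$ are disjoint, and every closed set contains one of them. We adopt the standing convention of [1, §1.1] that $S$ is primitive on each $\mathcal A_i$. This can always be arranged by passing to a power of $S$. There may be several such components, and there may be letters outside them.

Let $X_i\subset X$ be the subshift of $S$ restricted to $\mathcal A_i$, and let $\mu_i$ be its invariant probability measure. (The $\mu_i$ are all the ergodic measures of $X$; see [6] and [1, §1.1].) Fix a convex combination $\mu=\sum c_i\mu_i$ with all $c_i>0$. Put $[\alpha]=\{x:x_0=\alpha\}$ and $u_\alpha=\mu[\alpha]$.

**Spectral measures.** For $z\in\mathbb T^d\subset\mathbb C^d$ write $z^k=z_1^{k_1}\cdots z_d^{k_d}$. The spectral measure of $F,G\in L^2(\mu)$ is defined by
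$$\int_{\mathbb T^d} z^k\,d\sigma_{F,G}=\int (F\circ T^k)\,\overline G\,d\mu\qquad(k\in\mathbb Z^d).$$
The measure $\sigma_F=\sigma_{F,F}$ is positive and has mass $\|F\|_2^2$.

The *spectrum* $\sigma_{\max}$ of $S$ is the sum of the maximal spectral types of the systems $(X_i,T,\mu_i)$. Since the $X_i$ are disjoint, it is the maximal spectral type of $(X,T,\mu)$. Thus $\sigma_{\max}(Z)=0$ if and only if $\sigma_F(Z)=0$ for all $F\in L^2(\mu)$.

Let $\tau(z)=(z_1^{q_1},\dots,z_d^{q_d})$ be the *$q$-shift*, and let $\Gamma_n=\ker\tau^n$. Put $\omega=\sum_{n\ge1}2^{-n}\nu_n$, where $\nu_n$ is the uniform probability measure on the finite group $\Gamma_n$.

**The spectral hull.** For a complex $\mathcal A\times\mathcal A$ matrix $v$, define
$$\lambda_v=\sum_{\alpha,\beta}v_{\alpha\beta}\,\sigma_{1_{[\alpha]},1_{[\beta]}},\qquad (\Phi v)_{\alpha\beta}=\frac1Q\sum_{j\in D_1}v_{R_j\alpha,\,R_j\beta}.$$
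In the notation of [1], $\lambda_v=v^t\Sigma$ and $\Phi=Q^{-1}C_S^t$, where $C_S$ is the coincidence matrix. Note that $\lambda_v(\mathbb T^d)=\sum_\alpha u_\alpha v_{\alpha\alpha}$. Write $v\ge0$ if $v$ is Hermitian positive semidefinite. The *spectral hull* is the convex set
$$\mathcal K=\Big\{v:\ v\ge0,\ \ \Phi v=v,\ \ \sum_\alpha u_\alpha v_{\alpha\alpha}=1\Big\}.$$
It contains the all-ones matrix. Let $\mathcal K^*$ be its set of extreme points.

**Theorem** (Queffélec, Bartlett). *Let $S$ be a $q$-substitution.*

**(a)** *For every $w\in\mathcal K^*$, the measure $\lambda_w$ is a $\tau$-invariant ergodic probability measure. If the powers $\Phi^m$ converge, it is mixing. Only finitely many distinct measures $\lambda_w$ arise. Let $\lambda$ be their sum.*

**(b)** $\sigma_{\max}\ll\omega*\lambda$.

**(c)** *If $S$ is aperiodic, then $\sigma_{\max}\sim\omega*\lambda$.*

**Remark.** Bartlett writes $\lambda=\sum_{w\in\mathcal K^*}\lambda_w$. When $\mathcal K^*$ is finite, this measure is equivalent to ours. In general each measure must be counted only once, because $\mathcal K^*$ can be infinite, contrary to a remark in [1, §3.3]. For example, take two disjoint copies of the Thue–Morse substitution, and let $f=(1,-1,\theta,-\theta)^t$ with $|\theta|=1$. Then $f\circ R_j=\pm f$, so $ff^*\in\mathcal K$. Each of these matrices has rank one and is therefore extreme.

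## 2. Previous work and what is new

Queffélec proved the theorem for primitive aperiodic substitutions of height one in dimension one [13, Theorems 10.1, 10.2, 11.1]. Bartlett proved it for all aperiodic $q$-substitutions [1, §§3.4 and 5], after passing to a power for which $\Phi^m$ converges. The later accounts I know, such as [2, 4, 5], quote the theorem, and I know of no other proof.

Bartlett's proof develops Queffélec's. It first uses the recognizability theorem of Mossé and Solomyak [12, 14] to reduce the problem to the correlation measures. It then constructs an $|\mathcal A|^2\times|\mathcal A|^2$ "bicorrelation" matrix of measures, and diagonalizes a compression of that matrix using Šreider's description of the dual of the space of measures. Finally it finds positive eigenvectors, controls the remaining off-diagonal block, and matches the diagonal entries with $\mathcal K^*$.

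**What is new here is the proof**, which uses none of that machinery. We show that averaging under $\tau$ drives the spectral measure of every local function, in total variation, towards multiples of the measures $\lambda_v$ with $v\in\mathcal K$ (Lemma 2). This one statement gives ergodicity, mixing, and the bound (b). It also shows that (a) and (b) do not need aperiodicity, and that convergence of $\Phi^m$ matters only for mixing.

Part (c) needs in addition the classical fact that the $q$-adic roots of unity are eigenvalues [8, 9]. Section 5 gives a direct proof of the partition property behind this fact, so the recognizability theorem is not used either.

Several ingredients have precedents.

- Identity (3) below, which is the one-letter case of Lemma 1, is due to Queffélec.
- Discarding positions near the boundary of a large block is standard, and appears in [1, §2.1].
- Berlinkov and Solomyak [2, §3] write $\lambda_v$ as a sum of spectral measures of one-letter functions.
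- The strategy of pushing vectors into a finite-dimensional invariant subspace, and studying the fixed points of a positive map there, is borrowed from the representation theory of Cuntz algebras [3, 7].

No result from these sources is assumed.

## 3. Two lemmas

A function on $\mathcal A^{\mathbb Z^d}$ is *local* if it depends on finitely many coordinates. We identify a column vector $f\in\mathbb C^{\mathcal A}$ with the local function $x\mapsto f(x_0)$. Directly from the definitions,
$$\lambda_{ff^*}=\sigma_f,\qquad \Phi(ff^*)=\frac1Q\sum_{j\in D_1}(f\circ R_j)(f\circ R_j)^*.\tag{2}$$
Every $v\ge0$ is a finite sum $\sum f_if_i^*$, so $\lambda_v=\sum\sigma_{f_i}$ is a positive measure. The range of any such sum is the span of the $f_i$, because its kernel is their orthogonal complement.

**Lemma 1.** *For every local $F$ and every $n\geq 1$,*
$$\tau^n_*\sigma_F=\frac1{Q^n}\sum_{j\in D_n}\sigma_{F\circ T^jS^n}.$$

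*Proof.* By (1), the probability measure $S^n_*\mu_i$ on $X_i$ is invariant under the shifts in $q^n\mathbb Z^d$. The average of its translates by the coset representatives $j\in D_n$ is therefore shift-invariant, and equals $\mu_i$ by unique ergodicity. Hence
$$\mu=\frac1{Q^n}\sum_{j\in D_n}(T^jS^n)_*\mu .$$
Put $F_j=F\circ T^jS^n$. Using (1) again, we get
$$\int (F\circ T^{q^nk})\,\overline F\,d\mu=\frac1{Q^n}\sum_{j\in D_n}\int (F_j\circ T^k)\,\overline{F_j}\,d\mu .$$
So the two measures in the lemma have the same Fourier coefficients. ∎

Take $n=1$ and $F=f\in\mathbb C^{\mathcal A}$, so that $F_j=f\circ R_j$. The matrices $ff^*$ span all matrices, so (2) gives
$$\tau_*\lambda_v=\lambda_{\Phi v}\qquad\text{for all }v.\tag{3}$$
In particular, $\lambda_v$ is a $\tau$-invariant probability measure for every $v\in\mathcal K$.

Call a linear subspace $W\subset\mathbb C^{\mathcal A}$ *stable* if $f\circ R_j\in W$ for all $f\in W$ and $j\in D_1$. For such a subspace, define the convex cone
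$$\mathcal C_W=\{\lambda_v:\ v\ge0,\ \Phi v=v,\ \operatorname{ran}v\subset W\}.$$
Dividing by the total mass, we see that each nonzero member of $\mathcal C_W$ is a positive multiple of some $\lambda_v$ with $v\in\mathcal K$ and $\operatorname{ran}v\subset W$.

For a finite measure $\nu$ on $\mathbb T^d$, put
$$P_N\nu=\frac1N\sum_{m=0}^{N-1}\tau_*^m\nu,\qquad \Delta_W(\nu)=\limsup_{N\to\infty}\ \operatorname{dist}(P_N\nu,\mathcal C_W).$$
Distances are taken in the total variation norm $\|\cdot\|$. Since $P_N$ is a linear contraction and $\mathcal C_W$ is a convex cone, $\Delta_W$ is subadditive, positively homogeneous and $1$-Lipschitz. In particular $\Delta_W(\nu)\le\|\nu\|$. We also have $\Delta_W(\tau_*\nu)=\Delta_W(\nu)$, because $\|P_N\tau_*\nu-P_N\nu\|\le2\|\nu\|/N$.

**Lemma 2.** *Let $W$ be stable. Then $\Delta_W(\sigma_F)=0$ in each of the following cases:*

1. *$F=\sum_{k\in E}a_k\,f\circ T^k$, where $f\in W$, $a_k\in\mathbb C$ and $E\subset\mathbb Z^d$ is finite;*
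2. *$W=\mathbb C^{\mathcal A}$, and $F$ is any function of the coordinates in a finite set $E\subset\mathbb Z^d$.*

*Proof.* First consider a one-letter function $g\in W$. The map $\Phi$ is a stochastic matrix acting on $\mathbb C^{\mathcal A\times\mathcal A}$, so the means $\frac1N\sum_{m<N}\Phi^m(gg^*)$ converge to a matrix $v$ with $\Phi v=v$. By (2) and stability, these means are positive semidefinite with range in $W$. The same is therefore true of $v$. By (3), $P_N\sigma_g\to\lambda_v\in\mathcal C_W$ in norm. Thus $\Delta_W(\sigma_g)=0$.

Now let $F$ be as in the statement. Call $j\in D_n$ *good* if $j+E\subset D_n$. The proportion $\varepsilon_n$ of indices that are not good tends to $0$, since all sides of $D_n$ tend to infinity.

If $j$ is good, then by (1) the letter of $T^jS^nx$ at each $k\in E$ is $R^{(n)}_{j+k}(x_0)$. Hence, in both cases, $F\circ T^jS^n$ is a one-letter function belonging to $W$. By Lemma 1 and the first paragraph,
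$$\Delta_W(\sigma_F)=\Delta_W(\tau_*^n\sigma_F)\le\frac1{Q^n}\sum_{j\in D_n}\Delta_W(\sigma_{F\circ T^jS^n})\le\varepsilon_n\sup|F|^2 .$$
Let $n\to\infty$. ∎

## 4. Proof of the theorem

### (a) Extreme points give ergodic measures

Let $w\in\mathcal K^*$. Write $w=\sum_if_if_i^*$ and put $W=\operatorname{ran}w=\operatorname{span}\{f_i\}$. Since
$$w=\Phi w=\frac1Q\sum_{i,j}(f_i\circ R_j)(f_i\circ R_j)^*,$$
every $f_i\circ R_j$ lies in $W$. So $W$ is stable.

Suppose that $v\in\mathcal K$ has range in $W$. Both $v$ and $w$ vanish on $W^\perp$, and $w$ is positive definite on $W$. Hence $w\pm\varepsilon(v-w)\in\mathcal K$ for small $\varepsilon>0$, and extremality forces $v=w$. Therefore
$$\mathcal C_W=\{t\lambda_w:t\ge0\}.$$

Let $p(z)=\sum a_kz^k$ be a trigonometric polynomial. The spectral measure of $\sum_k a_k\,f_i\circ T^k$ is $|p|^2\sigma_{f_i}$. Applying case 1 of Lemma 2 and summing over $i$ gives $\Delta_W(|p|^2\lambda_w)=0$.

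Given a Borel set $B\subset\mathbb T^d$, let $p\to1_B$ in $L^2(\lambda_w)$. Then $|p|^2\lambda_w\to1_B\lambda_w$ in norm, so $\Delta_W(1_B\lambda_w)=0$. The measures $P_N(1_B\lambda_w)$ thus approach the ray $\mathcal C_W$. They all have mass $\lambda_w(B)$, so
$$P_N(1_B\lambda_w)\longrightarrow\lambda_w(B)\,\lambda_w\quad\text{in norm}.\tag{4}$$
If $\tau^{-1}B=B$, evaluating (4) on $B$ gives $\lambda_w(B)=\lambda_w(B)^2$. Hence $\lambda_w$ is ergodic.

If the powers of $\Phi$ converge, no Cesàro averaging is needed. Lemma 2 and the argument above then hold with $\tau_*^N$ in place of $P_N$, and $\Phi^N$ in place of $\frac1N\sum_{m<N}\Phi^m$. (The identity $\Delta_W(\tau_*\nu)=\Delta_W(\nu)$ becomes a shift of the index.) In this form, (4) says that
$$\lambda_w(B\cap\tau^{-N}B')\longrightarrow\lambda_w(B)\,\lambda_w(B')$$
uniformly over Borel sets $B'$. So $\lambda_w$ is mixing.

Finally, distinct ergodic probability measures are mutually singular, and hence linearly independent. All the $\lambda_w$ lie in a space of dimension at most $|\mathcal A|^2$, so only finitely many are distinct. ∎

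### (b) The upper bound

We first check that the closed convex set $\mathcal K$ is bounded. Let $v\in\mathcal K$. Each $v_{\alpha\alpha}$ is the average of the entries $v_{R_j\alpha,R_j\alpha}$, so the letters that maximize $v_{\alpha\alpha}$ form a closed set. This set contains some $\mathcal A_i$, and hence a letter $\gamma$ with $u_\gamma>0$. Since $v\geq0$, all entries satisfy $|v_{\alpha\beta}|\le v_{\gamma\gamma}\le1/u_\gamma$. Thus $\mathcal K$ is compact, and is the convex hull of $\mathcal K^*$.

Take $W=\mathbb C^{\mathcal A}$. By the previous paragraph, every member of $\mathcal C_W$ is absolutely continuous with respect to $\lambda$.

Let $Z$ be a Borel set with $(\omega*\lambda)(Z)=0$. This means that $\lambda(\Gamma_mZ)=0$ for every $m\ge0$. The sets $\tau^mZ$ are Borel, since $\tau$ is a local homeomorphism. By invariance of $\lambda$,
$$\lambda(\tau^mZ)=\lambda(\tau^{-m}\tau^mZ)=\lambda(\Gamma_mZ)=0 .$$
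So $Z'=\bigcup_{m\ge0}\tau^mZ$ is null for every member of $\mathcal C_W$.

We have $Z\subset\tau^{-m}Z'$ for all $m$. For every local $F$, case 2 of Lemma 2 therefore gives
$$\sigma_F(Z)\le(P_N\sigma_F)(Z')\le\operatorname{dist}(P_N\sigma_F,\mathcal C_W)\longrightarrow0 .$$
Local functions are dense in $L^2(\mu)$. The map $F\mapsto\sigma_F(Z)$ is continuous, since $\sigma_F(Z)$ is the squared norm of a spectral projection of $F$. Hence $\sigma_{\max}(Z)=0$. ∎

### (c) The lower bound

Let $S$ be aperiodic and let $\zeta\in\Gamma_n$. For each $i$, the sets $T^jS^nX_i$ with $j\in D_n$ partition $X_i$. This is classical, and is proved in Lemma 3 below. By (1), the shift $T^k$ permutes these sets by adding $k$ to $j$ modulo $q^n$.

Define $e=\zeta^j$ on $T^jS^nX_i$. Then $|e|=1$ and $e\circ T^k=\zeta^ke$ hold $\mu$-almost everywhere. Comparing Fourier coefficients, we get for every $f\in\mathbb C^{\mathcal A}$
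$$\delta_\zeta*\sigma_f=\sigma_{ef}\ll\sigma_{\max}.$$
Now $\lambda$ is a finite sum of measures $\sigma_f$, and $\omega$ is a countable positive combination of such point masses $\delta_\zeta$. Hence $\omega*\lambda\ll\sigma_{\max}$. Together with (b), this proves (c). ∎

## 5. The partition used in (c)

The following lemma is a weak form of the recognizability theorem [12, 14], which [1] quotes without proof. A reader who accepts that theorem can skip this section. The last step of the proof is the familiar observation that a large pattern cannot recur at a short distance; compare [14, Lemma 2.4].

**Lemma 3.** *Let $S$ be a primitive aperiodic $q$-substitution with subshift $Y$. For each $n\ge1$, the compact sets $T^jS^nY$ with $j\in D_n$ partition $Y$.*

*Proof.* By (1), the union of these sets is a nonempty closed shift-invariant subset of $Y$. By minimality it equals $Y$. Each of the sets is minimal for the action of $q^n\mathbb Z^d$, since by (1) it is a factor of the minimal system $Y$. Any two of them are therefore equal or disjoint, and it remains to exclude equality. As $S^n$ is also primitive with subshift $Y$, it suffices to do so for the sets $T^jSY$.

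Suppose that two of these coincide. Then $Y=\bigcup_{j\in J}T^jSY$ for some $J\subset D_1$ with $|J|=Q-1$. Iterating, for every $n$ we can write each $x\in Y$ as $T^jS^ny$, with $y\in Y$ and $j$ in a fixed subset of $D_n$ of size $(Q-1)^n$. The pattern $x|_{D_n}$ then occurs at position $j$ in the block $S^n(y|_{\{0,1\}^d})$. This has two consequences.

(i) *$Y$ has at most $C(Q-1)^n$ patterns of shape $D_n$, where $C=|\mathcal A|^{2^d}$.*

(ii) *There is an $m$ such that, for all $n$ and all $x\in Y$, the pattern $x|_{D_{n+m}}$ contains every $D_n$-pattern of $Y$.*

To see (ii), use minimality to choose $m$ so that every pattern of $Y$ on the box $I=\mathbb Z^d\cap\prod_i[1,q_i^m)$ contains every $\{0,1\}^d$-pattern of $Y$. If $x=T^jS^ny$ with $j\in D_n$, then $x|_{D_{n+m}}$ contains $S^n(y|_I)$. It therefore contains every $D_n$-pattern of $Y$.

Choose $n$ so large that $C(Q-1)^{n+m}<Q^n$, and fix $x\in Y$. By (i) and the pigeonhole principle, there are distinct $a,b\in D_n$ such that $T^ax$ and $T^bx$ agree on $D_{n+m}$. Thus $x'=T^ax$ satisfies
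$$x'_k=x'_{k+b-a}\qquad(k\in D_{n+m}).$$
For any $y\in Y$, (ii) shows that $y|_{D_n}$ occurs in $x'$ on some box $t+D_n\subset D_{n+m}$. Hence
$$y_a=x'_{t+a}=x'_{t+b}=y_b .$$
Since $Y$ is shift-invariant, the nonzero vector $b-a$ is a period of every point of $Y$. This contradicts aperiodicity. ∎
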